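\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Obstruction flatness of circle bundles]{A closed formula for Fefferman's
equation and obstruction flatness of circle bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebenfelt, Xiao and Xu proved that the unit circle bundle of a negative line
bundle is obstruction flat when the induced K\"ahler metric on the base has
constant Ricci eigenvalues. We give a short proof. In a suitable defining
function $x$, Fefferman's Monge--Amp\`ere equation becomes the linear relation
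$(n+2)q-xq'=p$ between two polynomials, and a smooth solution can be written
down and checked in a few lines. The same formula yields their complete
K\"ahler--Einstein metric on the disk bundle. With variable coefficients, it
computes the obstruction function over any base, and proves their criterion for
K\"ahler surfaces without the use of Fefferman space.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb C^m$, $m\ge2$, be a bounded domain with smooth,
strongly pseudoconvex boundary. Cheng and Yau \cite{CY} showed that $\Omega$
carries a complete K\"ahler--Einstein metric with potential $-\log u$, where
$u$ is positive in $\Omega$, vanishes on $\partial\Omega$, and solves
\begin{equation}\label{MA}
J(u):=(-1)^m\det\begin{pmatrix}u&u_{\bar k}\\ u_j&u_{j\bar k}\end{pmatrix}
=u^{m+1}\det\bigl((-\log u)_{j\bar k}\bigr)=1.
\end{equation}
Earlier, Fefferman \cite{Fe} had found smooth defining functions $\rho$ with
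$J(\rho)=1+O(\rho^{m+1})$. Beyond this order logarithms appear: by Lee and
Melrose \cite{LM}, $u\sim\rho\sum_{k\ge0}\eta_k(\rho^{m+1}\log\rho)^k$ with
smooth $\eta_k$. Graham \cite{Gr} proved that all the logarithms disappear as
soon as the \emph{obstruction function} $\mathcal O=\eta_1|_{\partial\Omega}$
is zero. He also showed that $\mathcal O$ is locally determined, so that it is
defined on any strongly pseudoconvex hypersurface $\Sigma$. Precisely, if
$\rho$ is a smooth local defining function of $\Sigma$, positive on the
pseudoconvex side, and $b$ is smooth up to $\Sigma$ on that side, then
\cite[(4.11)]{Gr}
\begin{equation}\label{Graham}
J(\rho)=1+b\rho^{m+1}\quad\Longrightarrow\quad b|_\Sigma=(m+2)\,\mathcal O .
\end{equation}
One calls $\Sigma$ \emph{obstruction flat} if $\mathcal O\equiv0$. This
condition does not depend on the holomorphic coordinates.

Throughout, $\pi:(L,h)\to M$ is a negative Hermitian line bundle over a complex
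manifold of dimension $n\ge1$, and $g$ is the K\"ahler metric on $M$ with
K\"ahler form $\omega=i\partial\dbar\log h$. We write $\Ric$ for its Ricci form
and $A=\Ric\cdot g^{-1}$ for the corresponding endomorphism of $T^{1,0}M$. The
eigenvalues $\lambda_1\le\dots\le\lambda_n$ of $A$ are the \emph{Ricci
eigenvalues}. The disk bundle $D(L)=\{w\in L:|w|_h<1\}$ has the strongly
pseudoconvex boundary $S(L)=\{w\in L:|w|_h=1\}$. Our purpose is to give a short
proof of the following theorem of Ebenfelt, Xiao and Xu, and of its two
companions.

\begin{thm}[{\cite[Theorem 1.1]{EXX}}]\label{thm1}
If the Ricci eigenvalues of $g$ are constant, then $S(L)$ is obstruction flat.
The metric $g$ need not be complete.
\end{thm}

\begin{rmk}
For Einstein $g$ this is due to Takeuchi \cite{Ta}. The proof in \cite{EXX},
which draws on Bland \cite{Bl}, starts from a solution $Z(r)$ of a nonlinear
ODE in $r=|w|_h$. It builds a second function from $Z$ and $Z'$, derives a
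differential relation between the two, and uses that relation to compute a
complex Hessian. The sequel \cite{EXX2} follows the same route, and the recent
paper \cite{HCWZ} builds on it. We obtain the same solution of \eqref{MA}, but
as the closed formula \eqref{u}, whose verification rests on the single
identity \eqref{key}.
\end{rmk}

The first companion concerns the whole disk bundle.

\begin{thm}[{\cite[Theorem 1.4]{EXX}}]\label{thm2}
Suppose that $g$ is complete and that its Ricci eigenvalues are constants
smaller than $1$. Then there is exactly one complete K\"ahler--Einstein metric
on $D(L)$ with Ricci curvature $-(n+2)$. Its K\"ahler form is
\begin{equation}\label{metric}
\widetilde\omega=\frac1{n+2}\,\pi^*(\omega-\Ric)-i\partial\dbar\log\phi(|w|_h).
\end{equation}
Here $\phi$ is determined by the Ricci eigenvalues alone, is even and real
analytic on $[-1,1]$, and is positive on $(-1,1)$.
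\end{thm}

\begin{rmk}
Metrics of the form \eqref{metric} go back to Calabi \cite{Ca}. The idea of
taking the moment map of the circle action as the independent variable, and of
reading off smoothness and completeness in that variable, is the
\emph{momentum construction} of Koiso--Sakane \cite{KS}, Pedersen--Poon
\cite{PP} and Hwang--Singer \cite{HS}. In fact, the existence statement in
Theorem \ref{thm2} can also be deduced from \cite{HS}, applied to the base
metric $\omega-\Ric$. We borrow this idea but use no result from these papers.
Our variable $x$ is the reciprocal of the moment map. It equals $2Z/(n+2)$, and
\eqref{x} below is the ODE of \cite{EXX} with its variables separated. That ODE
is singular at $r=0$, and five lemmas in \cite[\S2.2]{EXX} serve to continue
its solution to that point. Here one residue replaces them.
\end{rmk}

The second companion concerns surfaces. Let $R=\tr A$ be the scalar curvature,
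$C=\det A$ the central curvature, and
$\mathcal L=\nabla^{\bar\alpha}\nabla^{\bar\beta}\nabla_{\bar\beta}\nabla_{\bar\alpha}$
the Lichnerowicz operator.

\begin{thm}[{\cite[Theorem 1.13]{EXX}}]\label{thm3}
Suppose that $n=2$ and $R$ is constant. Then $S(L)$ is obstruction flat if and
only if $\mathcal LC=0$. For compact $M$, this holds if and only if
$\nabla_{\bar\beta}\nabla_{\bar\alpha}C=0$, that is, $\grad^{1,0}C$ is
holomorphic.
\end{thm}

\begin{rmk}
The original proof evaluates the conformal obstruction tensor of the
six-dimensional Fefferman space, after computing its Schouten, Cotton, Weyl and
Bach tensors. We instead let the coefficients in \eqref{u} depend on the base
point. This gives $\mathcal O$ for every K\"ahler base (Proposition
\ref{general}), and Theorem \ref{thm3} follows by expanding a $2\times2$
determinant.
\end{rmk}

The proof of Theorem \ref{thm1} quotes only \eqref{Graham}, which may be taken
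as the definition of $\mathcal O$. For Theorem \ref{thm2} we quote the
uniqueness of complete K\"ahler--Einstein metrics, and for Theorem \ref{thm3}
the textbook expression for $\mathcal L$. Theorems \ref{thm1} and \ref{thm2}
are proved in \S\ref{sec2}, and Theorem \ref{thm3} in \S\ref{sec3}.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec2}

Put $N=n+2$. Choose local coordinates $z$ on $M$ and a holomorphic frame $e$ of
$L$, and use $(z,\xi)$ as coordinates of $w=\xi e(z)$. Let $H=|e|_h^2$,
$G=\det(g_{\alpha\bar\beta})$ and $t=\log|w|_h^2=\log(|\xi|^2H)$. We omit
$\pi^*$ from the notation. Where $\xi\ne0$,
\begin{equation}\label{basic}
i\partial\dbar t=\omega,\qquad i\partial\dbar\log\frac G{|\xi|^2}=-\Ric .
\end{equation}
The determinant of a $(1,1)$-form will mean that of its Hermitian coefficient
matrix. If $\gamma$ is a real $(1,1)$-form involving only the
$dz_\alpha\wedge d\bar z_\beta$, and $a,f$ are real functions, then taking the
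top exterior power gives
\begin{equation}\label{det}
\det\nolimits_{n+1}\bigl(\gamma+a\,i\partial f\wedge\dbar f\bigr)
=a\,|f_\xi|^2\det\nolimits_n\gamma .
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}

By hypothesis, the polynomials
\[
p(x)=\det(I-xA)=\sum_{k=0}^np_kx^k,\qquad
q(x)=\sum_{k=0}^n\frac{p_k}{N-k}\,(x^k-x^N)
\]
have constant coefficients. (The terms $x^N$ will matter only in
\S\ref{sec22}.) They satisfy
\begin{equation}\label{pq}
Nq-xq'=p,\qquad p(0)=1,\qquad q(0)=1/N .
\end{equation}
By the inverse function theorem, the equation
\begin{equation}\label{x}
t=-\int_0^x\frac{p(s)}{q(s)}\,ds=-Nx+O(x^2)
\end{equation}
determines a smooth defining function $x$ of $S(L)$, positive on the side of
$D(L)$. Hence
\begin{equation}\label{u}
u=x\left(\frac{N^{n+1}|\xi|^2}{G\,q(x)}\right)^{1/N}
\end{equation}
is also such a defining function.

\begin{prop}\label{main}
We have $J(u)=1$ wherever $x$, $p(x)$ and $q(x)$ are positive and \eqref{x}
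holds.
\end{prop}

\begin{proof}
By \eqref{pq} and \eqref{x},
\begin{equation}\label{key}
d\log\frac q{x^N}=\frac{xq'-Nq}{xq}\,dx=\frac{dt}x .
\end{equation}
Now $u^{-N}$ is a constant multiple of $(G/|\xi|^2)\cdot(q/x^N)$. So
\eqref{basic} and \eqref{key} give
\begin{equation}\label{hess}
-N\,i\partial\dbar\log u=-\Ric+\,i\partial\Bigl(\frac{\dbar t}x\Bigr)
=\frac{\omega-x\Ric}x+\frac q{x^2p}\,i\partial t\wedge\dbar t .
\end{equation}
By \eqref{det}, the right side has determinant
\[
\frac{Gp}{x^n}\cdot\frac q{x^2p\,|\xi|^2}=N^{n+1}u^{-N}.
\]
Thus $\det\bigl((-\log u)_{j\bar k}\bigr)=u^{-N}$, which is \eqref{MA} with
$m=n+1$.
\end{proof}

The proposition applies in $D(L)$ near $S(L)$. Taking $\rho=u$ and $b=0$ in
\eqref{Graham}, we get $\mathcal O\equiv0$. This proves Theorem \ref{thm1}.
\qed

\subsection{Proof of Theorem \ref{thm2}}\label{sec22}

We first extend $x$ and $u$ to the zero section. Since every $\lambda_j<1$, the
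polynomial $p=\prod_j(1-\lambda_jx)$ is positive on $[0,1]$. We have $q(1)=0$,
and $(q/x^N)'=-p/x^{N+1}$ by \eqref{pq}. Therefore $q>0$ on $[0,1)$ and
$q'(1)=-p(1)$. In other words, the only pole of $p/q$ on $[0,1]$ is a simple
pole at $1$ with residue $-1$. Exponentiating \eqref{x} thus gives
\[
|w|_h^2=\sigma(x):=(1-x)\exp\int_0^x\Bigl(\frac1{1-s}-\frac{p(s)}{q(s)}\Bigr)ds ,
\]
where the integrand is real analytic on $[0,1]$. The quotient $\tau=\sigma/q$
is real analytic and positive on $[0,1]$, and $\sigma'=-p\tau<0$ there. As
$\sigma(0)=1$ and $\sigma(1)=0$, the map $\sigma$ is a real analytic
diffeomorphism of $[0,1]$. Consequently $x=\sigma^{-1}(|w|_h^2)$ is smooth on
all of $D(L)$, with values in $(0,1]$. Substituting $|\xi|^2=\sigma(x)/H$ in
\eqref{u}, we find
\[
u=(GH)^{-1/N}\phi(|w|_h),\qquad
\phi(r):=x\bigl(N^{n+1}\tau(x)\bigr)^{1/N}\Big|_{x=\sigma^{-1}(r^2)} .
\]
This $\phi$ has the stated properties, $u$ is smooth and positive across
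$\xi=0$, and $-i\partial\dbar\log u$ is the global form $\widetilde\omega$ in
\eqref{metric}.

Off the zero section, Proposition \ref{main} and \eqref{hess} apply. Since
$x\le1$ and $dt=-(p/q)\,dx$, they give
\begin{equation}\label{lower}
\det\widetilde\omega=u^{-N},\qquad
N\widetilde\omega\ge(1-\lambda_n)\,\omega
+\varepsilon\,i\partial\log x\wedge\dbar\log x ,
\end{equation}
where $\varepsilon=\inf_{[0,1)}p/q>0$. By continuity, \eqref{lower} holds on
the zero section too. So $\widetilde\omega$ is semipositive with nonzero
determinant, hence K\"ahler, and its Ricci form is
$-i\partial\dbar\log u^{-N}=-N\widetilde\omega$.

The map $(\pi,\log x):D(L)\to M\times\mathbb R$ is proper, because $x\to0$ as
$|w|_h\to1$. It is Lipschitz by \eqref{lower}, and its target is complete.
Hence closed bounded subsets of $D(L)$ are compact, and $\widetilde\omega$ is
complete. Finally, two complete K\"ahler--Einstein metrics on a complex manifold
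with the same negative Einstein constant coincide, by Yau's Schwarz lemma
\cite{Yau} (see also \cite{CY}). \qed

\section{The obstruction function over a general base and proof of Theorem
\ref{thm3}}\label{sec3}

\subsection{A formula for the obstruction function}

Now let $g$ be arbitrary. We keep the notation $N,G,H,t$, but $p$ and $q$ will
be functions of $(z,x)$, for $x$ near $0$. A prime denotes
$\partial/\partial x$, and $d_z,\partial_z,\dbar_z$ are taken with $x$ fixed.
For smooth real functions $q_1,\dots,q_{n+1}$ on $M$, set
\begin{equation}\label{data}
q=\frac1N+\sum_{k=1}^{n+1}q_kx^k,\qquad
\psi=\int_0^x\log\bigl(Nq(z,s)\bigr)\,ds,\qquad
p=\frac{(\omega-x\Ric+i\partial_z\dbar_z\psi)^n}{\omega^n}.
\end{equation}
Let $p_k$ be the coefficient of $x^k$ in the Taylor series of $p$. Note that
$\psi=O(x^2)$, and that the coefficient of $x^k$ in $\psi$ is a polynomial in
$q_1,\dots,q_{k-1}$. Hence $p_0=1$, $p_1=-R$, and $p_k$ is determined by the
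functions $q_1,\dots,q_{k-1}$. We may therefore choose the $q_k$ successively
by the same rule as before:
\begin{equation}\label{rec}
q_k=\frac{p_k}{N-k},\qquad 1\le k\le n+1 .
\end{equation}

\begin{prop}\label{general}
In the coordinates $(z,\xi)$, the obstruction function of $S(L)$ is
\[
\mathcal O=\frac{GH}{(N+1)N^N}\;p_N .
\]
\end{prop}

\begin{proof}
We use a Legendre transform in the fiber variable, as is customary for circle
invariant metrics (cf.\ \cite{PP,HS}). By the implicit function theorem,
\begin{equation}\label{legendre}
t=x\psi'-\psi-Nx=-Nx+O(x^2)
\end{equation}
determines a smooth defining function $x$ of $S(L)$, positive on the side of
$D(L)$. Define $u$ by \eqref{u} with $q=q(z,x)$, and work where $x>0$ is small.
Put $\kappa=N-x\psi''=(Nq-xq')/q$. Differentiating \eqref{legendre} gives
\begin{equation}\label{dleg}
dt+d_z\psi=x\,d_z\psi'-\kappa\,dx ,
\end{equation}
and in particular $x_\xi=-1/(\kappa\xi)$. Since $\psi'=\log(Nq)$, the identity
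\eqref{key} now takes the form
\[
d\log\frac q{x^N}=d_z\psi'-\frac\kappa x\,dx=\frac{dt+d_z\psi}x .
\]
Apply $i\partial$ to the $(0,1)$-part and use \eqref{basic}. We obtain
\[
-N\,i\partial\dbar\log u=\frac{\omega-x\Ric+i\partial_z\dbar_z\psi}x
+\frac i{x^2}\,\partial x\wedge\bigl(x\,\dbar_z\psi'-\dbar t-\dbar_z\psi\bigr).
\]
By \eqref{dleg}, the last bracket equals $\kappa\,\dbar x$. By \eqref{det}, the
right side then has determinant
\[
\frac{Gp}{x^n}\cdot\frac1{\kappa x^2|\xi|^2}=N^{n+1}u^{-N}\,\frac p{\kappa q}.
\]
Since \eqref{rec} says that $Nq-xq'=\sum_{k<N}p_kx^k$, it follows that
\[
J(u)=\frac p{Nq-xq'}=1+p_Nx^N+O(x^{N+1}).
\]
On $S(L)$ we have $(x/u)^N=GH/N^N$, and \eqref{Graham} finishes the proof.
\end{proof}

\begin{rmk}
Proposition \ref{general} gives a second proof of Theorem \ref{thm1}, by
counting degrees. If the Ricci eigenvalues are constant, then by induction so
are all the $q_k$. Thus $p=\det(I-xA)$ has degree at most $n$, and $p_{n+2}=0$.
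\end{rmk}

\begin{rmk}
For $n=1$ the recursion gives
$p_3=-\frac34\Delta\bigl(\Delta R+\frac12R^2\bigr)$, where
$\Delta=g^{\alpha\bar\beta}\nabla_\alpha\nabla_{\bar\beta}$. This agrees with
the known formula over a Riemann surface; see \cite[\S4]{EXX3}.
\end{rmk}

\subsection{Proof of Theorem \ref{thm3}}

Here $N=4$, and \eqref{rec} reads $4q=1-\frac43Rx+2p_2x^2+4p_3x^3$. Take the
logarithm and integrate. Since $R$ is constant,
\[
\psi=\psi_0(x)+\tfrac23\,p_2\,x^3+\bigl(p_3+\tfrac23Rp_2\bigr)x^4+O(x^5),
\]
where $\psi_0$ does not depend on $z$. The endomorphism
$\Psi=(\psi_{\alpha\bar\beta})\cdot g^{-1}$ is therefore $O(x^3)$. For
$2\times2$ matrices,
$\det(B+\Psi)=\det B+\tr B\,\tr\Psi-\tr(B\Psi)+\det\Psi$. With $B=I-xA$ this
gives
\[
p=1-Rx+Cx^2+(1-Rx)\,\Delta\psi
+x\,R^{\alpha\bar\beta}\psi_{\alpha\bar\beta}+O(x^6).
\]
Comparing coefficients, we find in turn $p_2=C$, $p_3=\frac23\Delta C$, and
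\[
p_4=\Delta\bigl(p_3+\tfrac23RC\bigr)-\tfrac23R\,\Delta C
+\tfrac23R^{\alpha\bar\beta}C_{\alpha\bar\beta}
=\tfrac23\bigl(\Delta^2C+R^{\alpha\bar\beta}C_{\alpha\bar\beta}\bigr).
\]
For constant $R$ one has
$\mathcal L=\Delta^2+R^{\alpha\bar\beta}\nabla_\alpha\nabla_{\bar\beta}$
\cite[Chapter 4]{Sz}. So $p_4=\frac23\mathcal LC$, and the first assertion
follows from Proposition \ref{general}. If $M$ is compact, two integrations by
parts give
\[
\int_MC\,\mathcal LC\;\omega^2
=\int_M|\nabla_{\bar\beta}\nabla_{\bar\alpha}C|^2\,\omega^2 .
\]
Hence $\mathcal LC=0$ exactly when
$\nabla_{\bar\beta}\nabla_{\bar\alpha}C=0$. With one index raised, this tensor
is $\dbar\grad^{1,0}C$. \qed

\end{document}
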